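\documentclass{amsart}
\usepackage{mathrsfs,amsthm,amssymb}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\INT}{\mathscr{I}}
\newcommand{\STR}{\mathscr{S}}
\newcommand{\CG}{\mathscr{T}'}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introslices}{Theorem \ref{thm:slices}}
\newtheorem*{introfailure}{Corollary \ref{cor:failure}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\begin{document}
\title[Interleaving and convenient categories]{Interleaving and convenient categories of locally preordered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

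\begin{abstract}
We find the largest convenient category of streams whose mapping streams are ordered pointwise.
It properly contains the Cartesian closed categories of Krishnan and of Goubault-Larrecq, and it includes every stream on a metrizable space or a countable CW complex.
We determine the Hausdorff bases over which it remains Cartesian closed, and we show that the category of all streams on compactly generated spaces is not Cartesian closed.
\end{abstract}
\maketitle

\section{Introduction}

Two machines running side by side can be simulated by a scheduler which advances only one of them at a time.
If each machine has the directed interval as its state space, then the scheduler traces a staircase in the square, and fine staircases stay inside any neighborhood of a simultaneous execution.
We show that this principle of interleaving, rather than compactness, accounts for the existence of mapping objects between locally preordered spaces.

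Krishnan \cite{K} models a state space as a \textit{stream}, a space with compatible preorders on its open subsets, and proves that the category $\STR'$ of \textit{compactly flowing} streams is Cartesian closed \cite[Theorem 5.12]{K}.
Goubault-Larrecq \cite{GL} shows that the exponentiable streams are the core-compact ones and, adapting \cite{ELS}, obtains Cartesian closed categories of streams generated by suitable classes of core-compact streams.
Streams generated by paths are studied in \cite{GHK,H}, and a variant for stratified spaces in \cite{N}.
The categories of \cite{K,GL} require the order, and not just the topology, to be generated by compact or core-compact pieces.
This requirement excludes even some substreams of the ordered plane (Example \ref{eg:bernstein}).

Fix a convenient category $\A$ of spaces, such as the compactly generated spaces, and let $\STR_\A$ be the category of all streams on such spaces.
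In \S\ref{sec:interleaving} we define a product $X\otimes Y$ ordered by staircases, and we call $X$ \textit{interleaving} if the diagonal $X\to X\otimes X$ is a stream map.
A subcategory of $\STR_\A$ is \textit{finally closed} if it is full and closed under final circulations, as $\STR'$ is.

\begin{intromain}
The following are equivalent for a finally closed $\C\subset\STR_\A$.
\begin{enumerate}
\item Every $\C$-object is interleaving.
\item The binary product in $\C$ is $\otimes$.
\item The category $\C$ is Cartesian closed and has pointwise exponentials.
\end{enumerate}
The interleaving streams form the largest such category $\INT_\A$.
\end{intromain}

The category $\INT_\A$ contains \textit{every} stream whose underlying space has its ordinary square in $\A$.
Over compactly generated spaces, it contains $\STR'$, all metrizable streams, and all streams on countable CW complexes.
Over core-compactly generated spaces, it contains all colimits of core-compact streams.
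Examples \ref{eg:bernstein} and \ref{eg:cw} show that both enlargements are proper.
The exponential law also holds with parameters, and we can say exactly when.

\begin{introslices}
Let $\A$ be the category of k-spaces and $B$ be a Hausdorff interleaving stream.
Then $\INT_\A/B$ is Cartesian closed if and only if the circulation on $B$ is trivial.
\end{introslices}

One might hope to place no condition on circulations at all.
A construction in \S\ref{sec:failure} rules this out, for every choice of $\A$.

\begin{introfailure}
The category $\STR_\A$ is not Cartesian closed.
Over compactly generated spaces, no Cartesian closed, finally closed category containing the directed interval is closed under closed substreams.
\end{introfailure}

Along the way, \S\ref{sec:ordered} extends the embedding \cite[Theorem 4.7]{K} to ordered spaces which need not be compact and whose intervals need not be closed.
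We state a remaining question in \S\ref{sec:future}.

\section{Spaces and streams}

We list our assumptions on spaces in \S\ref{subsec:spaces} and the facts we need about streams in \S\ref{subsec:streams}.

\subsection{Some topological conventions}\label{subsec:spaces}
Let $\I=[0,1]$.
Throughout, $\A$ is a full subcategory of topological spaces with the following properties.
\begin{enumerate}
\item[(A1)] The category $\A$ is complete, cocomplete, and Cartesian closed.
\item[(A2)] Each subset $S$ of an $\A$-space $M$ can be made an $\A$-space so that a function from an $\A$-space to $S$ is continuous exactly when it is continuous into $M$.
\item[(A3)] Each Hausdorff quotient of a disjoint union of copies of $\I$ lies in $\A$.
\end{enumerate}

\begin{eg}
We can take $\A$ to be the category $\CG$ of compactly generated (weak Hausdorff) spaces \cite{McC}.
We can also take the k-spaces, the sequential spaces, the $\Delta$-generated spaces, or the core-compactly generated spaces, with no separation axiom \cite{ELS,V}.
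\end{eg}

The point lies in $\A$.
Hence the $\A$-product $M\times_\A N$ is the product of sets, with a topology at least as fine as that of the ordinary product $M\times N$.
The two agree whenever $M\times N$ lies in $\A$.
Likewise, the points of the exponential $N^M$ are the continuous functions $M\to N$.

\subsection{Circulations}\label{subsec:streams}
A \textit{circulation} on a space assigns a preorder $\leqslant_U$ to each open subset $U$, in such a way that $\leqslant_{\bigcup\mathcal O}$ is generated by the preorders $\leqslant_U$ for $U\in\mathcal O$, for each family $\mathcal O$ of open subsets.
Thus $\leqslant_U$ grows with $U$, and each relation $x\leqslant_{\bigcup\mathcal O}y$ refines to a \textit{chain}
$$x=x_0\leqslant_{U_1}x_1\leqslant_{U_2}\cdots\leqslant_{U_n}x_n=y,\qquad U_1,\ldots,U_n\in\mathcal O.$$
A \textit{stream} $X$ is a space $|X|$ with a circulation.
It is \textit{trivial} if each $\leqslant_U$ is equality.
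A \textit{stream map} is a continuous function $f$ such that $x\leqslant_{f^{-1}U}y$ implies $f(x)\leqslant_Uf(y)$.
An \textit{$\A$-stream} is a stream whose space lies in $\A$, and $\STR_\A$ is the category of $\A$-streams.

\begin{eg}
In the directed interval $\vec\I$ and the ordered plane $\vec\R^2$, $x\leqslant_Uy$ means that $U$ contains a path from $x$ to $y$ which is non-decreasing in each coordinate.
\end{eg}

The \textit{bounded intervals} of a preordered set are the sets $[x,y]=\{w\mid x\leqslant w\leqslant y\}$.
A subset is \textit{convex} if it contains $[x,y]$ whenever it contains $x$ and $y$.
A preordered space is \textit{locally convex} if it has a basis of open convex sets.
We use the following results of \cite{K}.
\begin{enumerate}
\item[(K1)] For each stream $X$, the bounded intervals of $\leqslant_X$ have connected closures \cite[Lemma 3.10]{K}.
\item[(K2)] Given streams $X_i$ and continuous functions $f_i:|X_i|\to M$, the pairs $(f_i(x),f_i(y))$ with $x\leqslant_{f_i^{-1}U}y$ generate the preorders $\leqslant_U$ of a circulation on $M$, the \textit{final circulation}.
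A continuous function $h$ from $M$ to a stream is a stream map exactly when each $hf_i$ is \cite[Lemma 3.22]{K}.
\item[(K3)] The category $\STR'\subset\STR_{\CG}$ of compactly flowing streams consists of those $\CG$-streams whose circulations are final for a family of maps from compact Hausdorff streams \cite[Proposition 5.4, Lemmas 5.5 and 5.6]{K}.
\item[(K4)] A regular Hausdorff, locally convex preordered space has the form $(|X|,\leqslant_X)$ for at most one stream $X$ \cite[Lemma 4.2]{K}. We then say it \textit{underlies} $X$.
\end{enumerate}
The family in (K2) may be empty.
It may also be large, because the circulations on $M$ form a set.
A \textit{substream} is a subspace with the largest circulation making inclusion a stream map.

\begin{defn}
A full subcategory $\C\subset\STR_\A$ is \textit{finally closed} if it contains each $\A$-stream whose circulation is final for a family of maps from $\C$-objects.
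\end{defn}

Such a category contains all trivial $\A$-streams, and its forgetful functor to $\A$ is topological.
Hence $\C$ is complete and cocomplete, its limits and colimits lie over those of $\A$, and its colimits carry final circulations \cite[\S7.3]{Bo}.
Both $\STR_\A$ and $\STR'$ are finally closed.

\section{Interleaving streams}\label{sec:interleaving}

We define interleaving streams in \S\ref{subsec:staircases}.
In \S\ref{subsec:new} we exhibit interleaving streams which core-compact streams do not generate.

\subsection{Staircases}\label{subsec:staircases}

\begin{defn}
For $\A$-streams $X$ and $Y$, let $X\otimes Y$ be the space $|X|\times_\A|Y|$ with the final circulation for all the maps $x\mapsto(x,y_0)$ from $X$ and $y\mapsto(x_0,y)$ from $Y$.
\end{defn}

For an open set $W\subset|X|\times_\A|Y|$, write
$$W^y=\{x\mid(x,y)\in W\},\qquad W_x=\{y\mid(x,y)\in W\}.$$
A \textit{move} in $W$ goes from $(x,y)$ to $(x',y)$ with $x\leqslant_{W^y}x'$, or to $(x,y')$ with $y\leqslant_{W_x}y'$.
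Then $\leqslant_W$ is reachability by a \textit{staircase}, a finite sequence of moves in $W$.

\begin{lem}\label{lem:separate}
A continuous function from $X\otimes Y$ to a stream is a stream map if and only if it is a stream map in each variable separately.
In particular, the projections from $X\otimes Y$ are stream maps and $\otimes$ is functorial.
\end{lem}
\begin{proof}
Apply (K2), noting that constant functions are stream maps.
\end{proof}

\begin{defn}
An $\A$-stream $X$ is \textit{interleaving} if the diagonal $\Delta:X\to X\otimes X$ is a stream map.
Let $\INT_\A\subset\STR_\A$ be the full subcategory of such streams.
\end{defn}

Two known ideas lie behind these definitions.
The product $\otimes$ imitates the tensor product of spaces which classifies separately continuous functions \cite[\S7.1]{Bo}, although we keep joint continuity.
The use of diagonals to make a tensor product Cartesian goes back to Fox \cite{F}.
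The two-move argument in case (b) below is that of \cite[Proposition 5.11]{K}.

\begin{lem}\label{lem:pairing}
Consider $\STR_\A$-maps $f:Z\to X$ and $g:Z\to Y$.
Then $(f,g):Z\to X\otimes Y$ is a stream map in each of the following cases.
\begin{enumerate}
\item[(a)] The stream $Z$ is interleaving.
\item[(b)] The ordinary product $|X|\times|Y|$ lies in $\A$.
\item[(c)] The stream $X$ is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
In case (a), $(f,g)=(f\otimes g)\Delta$.
For the other cases, consider an open set $W$, let $O=(f,g)^{-1}W$, and suppose $z\leqslant_Oz'$.

In case (b), $O$ is the union of the sets $f^{-1}U\cap g^{-1}V$ with $U,V$ open and $U\times V\subset W$.
Refining to a chain, we can assume $z\leqslant_{f^{-1}U\cap g^{-1}V}z'$ for one such pair.
Then $(fz,gz)$, $(fz',gz)$, $(fz',gz')$ is a staircase in $W$.

In case (c), let $x=f(z)$.
If $w\in O$ and $f(w)\in\overline{\{x\}}$, then the open set $W^{g(w)}$ contains $f(w)$ and hence $x$, so that $g(w)\in W_x$.
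Thus $O$ is the union of the open sets $O\cap g^{-1}W_x$ and $O\setminus f^{-1}\overline{\{x\}}$.
The function $f$ has the constant value $x$ along any chain from $z$, so such a chain cannot use the second set.
Therefore $f(z')=x$ and $g(z)\leqslant_{W_x}g(z')$.
\end{proof}

\begin{prop}\label{prop:contains}
The category $\INT_\A$ is finally closed.
It contains every $\A$-stream $X$ for which the ordinary product $|X|\times|X|$ lies in $\A$.
\end{prop}
\begin{proof}
Suppose $X$ has the final circulation for maps $f_i$ from interleaving streams.
Each $\Delta f_i=(f_i,f_i)$ is a stream map by Lemma \ref{lem:pairing}(a), so $\Delta$ is a stream map by (K2).
The second claim is a case of Lemma \ref{lem:pairing}(b).
\end{proof}

\begin{eg}\label{eg:contains}
Take $\A=\CG$.
First countable Hausdorff spaces, locally compact Hausdorff spaces, and countable CW complexes are three classes of $\CG$-spaces, each closed under ordinary binary products.
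All streams on such spaces are therefore interleaving.
By (K3) and final closure, $\STR'\subset\INT_{\CG}$.
\end{eg}

\begin{eg}
A space is \textit{core-compact} if each open neighborhood $U$ of a point contains an open neighborhood $V$ of that point such that every open cover of $U$ has a finite subfamily covering $V$.
Such spaces are closed under ordinary binary products \cite{ELS}.
Hence when $\A$ is the category of core-compactly generated spaces, $\INT_\A$ contains every colimit of core-compact streams.
\end{eg}

\subsection{Beyond compact generation}\label{subsec:new}
A space is \textit{scattered} if each of its non-empty subspaces has an isolated point.

\begin{lem}\label{lem:scattered}
Let $X$ be a non-trivial regular Hausdorff stream, and let $D$ be the set of points comparable under $\leqslant_X$ to some other point.
Suppose $D$ meets each compact set in a scattered set.
Then the circulation on $X$ is not final for any family of maps from core-compact streams.
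In particular, $X$ is neither compactly flowing nor a colimit of core-compact streams.
\end{lem}
\begin{proof}
Consider a stream map $f:C\to X$ with $|C|$ core-compact, and suppose $x\leqslant_Cy$.
It suffices to show $f(x)=f(y)$.
Cover $C$ by open sets $V$ such that each open cover of $C$ has a finite subfamily covering $V$.
A chain from $x$ to $y$ uses finitely many of them, and this property passes to finite unions.
So $x\leqslant_Vy$ for one such $V$.

The closure $L$ of $f(V)$ is compact.
Indeed, given an open cover $\mathcal U$ of $L$, cover $X$ by $X\setminus L$ and the open sets whose closures lie in members of $\mathcal U$.
Finitely many of the latter cover $f(V)$, and their closures cover $L$.

Let $J$ be the interval $[x,y]$ of $\leqslant_V$.
By (K1) for the open substream $V$, the set $f(J)$ has connected closure.
If $f(x)\neq f(y)$, then $f(J)\subset D\cap L$, so $f(J)$ has an isolated point.
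That point is also isolated in the closure of $f(J)$, a connected Hausdorff space with at least two points.
This is impossible.
\end{proof}

\begin{eg}[A substream of the plane]\label{eg:bernstein}
Let $M\subset\R^2$ be a Bernstein set, so that both $M$ and its complement meet every uncountable compact set.
Then $M$ is dense, and its compact subsets are countable and hence scattered.
We claim that the substream of $\vec\R^2$ on $M$ is non-trivial.
It is then a metrizable stream to which Lemma \ref{lem:scattered} applies.

Write $x\ll y$ for strict inequality in both coordinates.
For $U$ open in $M$, let $\sqsubseteq_U$ be generated by the pairs $x\ll y$ in $M$ whose closed box $[x,y]$ satisfies $[x,y]\cap M\subset U$.
Suppose open sets $G_i\subset\R^2$ cover $[x,y]\cap M$.
The compact set $[x,y]\setminus\bigcup_iG_i$ misses $M$ and so is countable.
The two-segment paths from $x$ to $y$ with corner on the open antidiagonal of the box are disjoint except at their ends.
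One of them therefore lies in $\bigcup_iG_i$.
Subdividing it gives $x=x_0\ll\cdots\ll x_n=y$ with each box $[x_{k-1},x_k]$ inside some $G_i$.
These conditions are open, so we can move $x_1,\ldots,x_{n-1}$ into $M$.
Thus $\sqsubseteq$ is a circulation, and it is non-trivial.
The path found above, in the case of a single $G_i$, shows that inclusion is a stream map $(M,\sqsubseteq)\to\vec\R^2$.
The claim follows.
\end{eg}

\begin{eg}[A stream on a countable CW complex]\label{eg:cw}
Give $\R^\infty=\bigcup_n\R^n$ the colimit topology, and let $D=\bigcup_{n\geq1}D_n$, where
$$D_n=\{(k_1/m,\ldots,k_{n-1}/m,1/m,0,0,\ldots)\mid k_i\in\mathbb Z,\ m=1,2,\ldots\}.$$
The set $D$ is dense because the closure of $D_{n+1}$ contains $\R^n$.
Let $x\leqslant_Uy$ if $x=y$ or $x,y$ are points of $D$ in the same component of $U$.
Given an open cover of $U$, two such points are linked by finitely many successively overlapping components of its members.
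Each overlap is open and so meets $D$.
Thus $\leqslant$ is a non-trivial circulation.

Each compact set lies in some $\R^n$.
The set $D\cap\R^n=D_1\cup\cdots\cup D_n$ is scattered, because each point of $D_k$ is isolated in $D_1\cup\cdots\cup D_k$.
So Lemma \ref{lem:scattered} applies again.
\end{eg}

\section{Streams from ordered spaces}\label{sec:ordered}

The embedding in \cite[Theorem 4.7]{K} applies to locally convex, compact Hausdorff partially ordered spaces with closed and connected bounded intervals.
A version for non-compact spaces is stated in \cite{GHK}, still for closed orders.
We show that the necessary condition (K1) is already sufficient when intervals are relatively compact.

In this section, $P$ is a regular Hausdorff, locally convex partially ordered space in which each bounded interval $[x,y]$ has compact closure $\langle x,y\rangle$.

\begin{lem}\label{lem:subdivide}
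Suppose all the sets $\langle x,y\rangle$ are connected.
If $x\leqslant y$ and a family $\mathcal O$ of open sets covers $\langle x,y\rangle$, then there are $x=x_0\leqslant\cdots\leqslant x_n=y$ with each $\langle x_{k-1},x_k\rangle$ inside a member of $\mathcal O$.
\end{lem}
\begin{proof}
Cover $\langle x,y\rangle$ by finitely many open convex sets $C_i$ whose closures lie in members of $\mathcal O$.
For $r\in[x,y]$, let $R(r)$ be the set of points of $[r,y]$ reachable from $r$ by a finite increasing sequence whose consecutive terms share some $C_i$.
By convexity, it suffices to show $y\in R(x)$.
Let
$$\sigma(r)=\{i\mid C_i\cap R(r)\neq\varnothing\},\qquad\tau(r)=\{i\mid r\in C_i\}\subset\sigma(r).$$
Choose $r_0\in R(x)$ with $\sigma(r_0)$ minimal, so that $\sigma$ is constant on $R(r_0)$.
Then choose $r\in R(r_0)$ with $\tau(r)$ maximal.
If $r'\in R(r)$ and $i\in\tau(r)$, then $i\in\sigma(r')$, so $r'$ lies between two points of $C_i$ and hence in $C_i$.
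By maximality, $\tau$ is constant on $R(r)$.

Let $G$ be the union of the $C_i$ with $i\in\tau(r)$, and let $G'$ be the union of the others.
Then $G\cap[r,y]\subset R(r)$, and $R(r)$ misses $G'$.
So the open set $G\cap G'$ misses $[r,y]$ and hence $\langle r,y\rangle$.
This connected set lies in $G\cup G'$ and contains $r\in G$, so it lies in $G$.
Therefore $y\in G\cap[r,y]\subset R(r)\subset R(x)$.
\end{proof}

\begin{thm}\label{thm:embedding}
The ordered space $P$ underlies a stream if and only if all the sets $\langle x,y\rangle$ are connected.
The stream is unique, and it is compactly flowing if $P$ is compactly generated.
The stream maps between such streams are exactly the continuous monotone functions.
\end{thm}
\begin{proof}
Necessity is (K1) and uniqueness is (K4).
For sufficiency, let $\leqslant_U$ be generated by the pairs $u\leqslant v$ with $\langle u,v\rangle\subset U$.
This is a circulation by Lemma \ref{lem:subdivide}, and $\leqslant_P$ is the given order.
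For fixed $x\leqslant y$, the same rule restricted to $u,v\in[x,y]$ defines a circulation on the compact space $\langle x,y\rangle$, by the same lemma.
The circulation on $P$ is final for the inclusions of these streams, so (K3) applies when $P$ is compactly generated.

Stream maps are monotone.
Conversely, consider a stream $X$ and a continuous monotone function $f:(|X|,\leqslant_X)\to P$.
Each open $U\subset P$ is a union of open convex sets $C$ with $\overline C\subset U$.
If $w\leqslant_{f^{-1}C}w'$, then $fw\leqslant fw'$ and $\langle fw,fw'\rangle\subset U$.
Refining to chains, we see that $f$ is a stream map.
\end{proof}

\begin{eg}
The theorem applies to $\R^2$ ordered by ``$x=y$ or $x\ll y$,'' the chronological order of the Minkowski plane in null coordinates.
No interval with distinct, comparable ends is closed.
\end{eg}

\section{Mapping streams}

We prove the exponential law in \S\ref{subsec:absolute} and its parametrized form in \S\ref{subsec:slices}.

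\subsection{Cartesian closure}\label{subsec:absolute}
Suppose $\C\subset\STR_\A$ is finally closed and Cartesian closed.
The one-point stream is terminal in $\C$.
So the points of an exponential $Y^X$ are the stream maps $X\to Y$, and transposition is given by the usual formula.
The following is the local form of the rule that $f\leqslant g$ when $f(x)\leqslant g(x)$ for all $x$.

\begin{defn}
The category $\C$ has \textit{pointwise exponentials} if, for all $\C$-objects $X,Y,Z$, a continuous function $g:Z\to Y^X$ is a stream map whenever its composite $\ev_xg:Z\to Y$ with evaluation at each $x\in X$ is a stream map.
\end{defn}

\begin{thm}\label{thm:main}
The following are equivalent for a finally closed $\C\subset\STR_\A$.
\begin{enumerate}
\item Every $\C$-object is interleaving.
\item The binary product in $\C$ is $\otimes$.
\item The category $\C$ is Cartesian closed and has pointwise exponentials.
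\end{enumerate}
The interleaving streams form the largest such category $\INT_\A$.
\end{thm}
\begin{proof}
By final closure, $\C$ is closed under $\otimes$.
So (1) implies (2) by Lemmas \ref{lem:separate} and \ref{lem:pairing}(a).

Assume (2), and consider $\C$-objects $X,Y$.
Let $E\subset|Y|^{|X|}$ be the set of stream maps, topologized by (A2).
For a $\C$-object $Z$, call a continuous function $g:|Z|\to E$ \textit{admissible} if each $\ev_xg$ is a stream map.
Give $E$ the final circulation for all admissible functions, so that $E$ lies in $\C$.
Each $\ev_x:E\to Y$ is a stream map by (K2).
Hence the stream maps $Z\to E$ are exactly the admissible functions.
By (A1) and (A2), these correspond naturally to the continuous functions $|Z|\times_\A|X|\to|Y|$ which are stream maps in each variable.
By Lemma \ref{lem:separate}, those are the stream maps $Z\otimes X\to Y$.
Thus (3) holds.

Assume (3), and write $\times_\C$ for the product in $\C$.
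Consider a $\C$-object $X$, and let $X_0$ be the trivial stream on $|X|$.
The identity functions
$$X_0\times_\C X\to X_0\otimes X\to X\otimes X$$
are stream maps by Lemmas \ref{lem:pairing}(c) and \ref{lem:separate}.
The transpose of their composite is a continuous function $g:|X|\to(X\otimes X)^X$.
For each $y$, the composite $\ev_yg$ is the stream map $x\mapsto(x,y)$ from $X$.
So $g$ is a stream map from $X$.
Transposing back, the identity function $X\times_\C X\to X\otimes X$ is a stream map.
Its composite with the diagonal $X\to X\times_\C X$ shows that $X$ is interleaving.

The last claim now follows from Proposition \ref{prop:contains}.
\end{proof}

\begin{eg}
The case $\C=\STR'$ recovers \cite[Theorem 5.12]{K}, by Example \ref{eg:contains}.
More generally, the finally closed category generated by \textit{any} class of interleaving streams is Cartesian closed.
In contrast to \cite{ELS,GL}, the generators need not be exponentiable among all streams.
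\end{eg}

\subsection{Parameters}\label{subsec:slices}
In this subsection, $\A$ is the category of k-spaces.
It is closed under quotients, closed subspaces, and ordinary products with compact Hausdorff spaces.
We use the theorem of Booth and Brown that $\A/B$ is Cartesian closed for each Hausdorff k-space $B$ \cite{BB}; see also \cite[\S1.3]{MS}.

The obstruction over a non-trivial base is that an execution can always be made to skip a given state.

\begin{lem}\label{lem:skip}
Consider a point $m$ of a Hausdorff interleaving stream $X$.
The rule
$$u\leqslant^m_Vv\iff u=v,\ \text{or else}\ u\leqslant_Vv\ \text{and}\ u,v\neq m$$
defines an interleaving stream $X^{(m)}$ on $|X|$.
\end{lem}
\begin{proof}
Suppose $u\neq m$, $u\leqslant_Vm$, and $O\subset V$ is an open neighborhood of $m$.
Then
\begin{equation}\label{eqn:approach}
u\leqslant_Vu'\leqslant_Om\quad\text{for some }u'\neq m.
\end{equation}
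Indeed, take a chain for the cover $\{O,V\setminus\{m\}\}$, and let $u'$ precede the first occurrence of $m$.

A chain between points other than $m$ can be shortened to pass through $m$ at most once, say as $u\leqslant_{V}m\leqslant_{V'}v$.
By (\ref{eqn:approach}) with $O=V\cap V'$, we can replace $m$ by $u'$.
Thus $\leqslant^m$ is a circulation.

Now consider an $\A$-stream $Y$ and a staircase in an open set $W\subset X\otimes Y$ whose ends have first coordinates other than $m$.
We claim that a staircase in $W$ for $X^{(m)}\otimes Y$ has the same ends.
A maximal run of points with first coordinate $m$, together with its two neighbors, can be written as
$$(u,c),\ (m,c),\ (m,c'),\ (v,c'),\qquad u\leqslant_{W^c}m,\quad c\leqslant_{W_m}c',\quad m\leqslant_{W^{c'}}v,$$
with $u,v\neq m$.
Let $O=\{w\in W^c\cap W^{c'}\mid c\leqslant_{W_w}c'\}$, a set containing $m$.

To see that $O$ is open, consider a continuous function $\phi:L\to|X|$ from a compact Hausdorff space and a point $l\in\phi^{-1}O$.
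The preimage of $W$ is open in the ordinary product $L\times|Y|$.
So $W_{\phi(l)}$ is a union of open sets $V$ such that $\phi(L_V)\times V\subset W$ for some neighborhood $L_V$ of $l$.
A chain from $c$ to $c'$ uses finitely many $V$, and the intersection of the corresponding $L_V$ lies in $\phi^{-1}O$.
Hence $O$ is open in the k-space $|X|$.

Choose $u'$ by (\ref{eqn:approach}) for $O\subset W^c$, and replace the run by $(u,c)$, $(u',c)$, $(u',c')$, $(v,c')$.
Doing so for every run proves the claim.
Applied once in each variable, the claim turns a staircase for $X\otimes X$ between diagonal points other than $(m,m)$ into a staircase for $X^{(m)}\otimes X^{(m)}$.
So $X^{(m)}$ is interleaving.
\end{proof}

\begin{thm}\label{thm:slices}
Let $\A$ be the category of k-spaces and $B$ be a Hausdorff interleaving stream.
Then $\INT_\A/B$ is Cartesian closed if and only if the circulation on $B$ is trivial.
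\end{thm}
\begin{proof}
Suppose $B$ is trivial, and consider an object $X$ of $\INT_\A/B$.
Each fibre $X_b$ is closed, and a chain starting in $X_b$ stays there.
For $U$ open in $X_b$, let $U^+=U\cup(X\setminus X_b)$, and let $\leqslant_U$ be the restriction of $\leqslant_{U^+}$.
This is a circulation on $X_b$.
For $V$ open in $X$, we have $(V\cap X_b)^+=V\cup(X\setminus X_b)$, so $\leqslant_V$ restricts to $\leqslant_{V\cap X_b}$.
Hence $X$ has the final circulation for the inclusions of its fibres, and stream maps over $B$ restrict to stream maps of fibres.

Each $X_b$ is interleaving.
Indeed, $|X_b|\times_\A|X_b|$ is a closed subspace of $|X|\times_\A|X|$.
For $W$ open in the former, let $W^+$ be its union with the complement.
If $x\leqslant_{\Delta^{-1}W}x'$, then some staircase in $W^+$ joins $(x,x)$ to $(x',x')$.
It stays in $X_b\times X_b$, and so it is a staircase in $W$ for $X_b\otimes X_b$.

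Let $X\otimes_BY$ be the pullback in $\A$, with the final circulation for the inclusions of the streams $X_b\otimes Y_b$.
It is interleaving, and its projections are stream maps.
It is the product in $\INT_\A/B$, by Lemma \ref{lem:pairing}(a) applied to each fibre.

The points over $b$ of the exponential of $|Y|$ by $|X|$ in $\A/|B|$ are the continuous functions $X_b\to Y_b$.
Let $E$ be the subset of stream maps, topologized by (A2).
For an object $Z$ of $\INT_\A/B$, call a continuous function $g:|Z|\to E$ over $B$ \textit{admissible} if $\ev_xg:Z_b\to Y$ is a stream map for all $b$ and all $x\in X_b$.
By (K2) and Lemma \ref{lem:separate}, admissible functions correspond naturally to stream maps $Z\otimes_BX\to Y$ over $B$.
With the final circulation for all admissible functions, $E$ is an object of $\INT_\A/B$.
Chains stay in fibres, so $E_b$ has the final circulation for the restrictions $Z_b\to E_b$ of admissible functions.
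Hence each $\ev_x:E_b\to Y$ is a stream map.
The stream maps $Z\to E$ over $B$ are therefore exactly the admissible functions, and $E$ is the desired exponential.

Conversely, suppose $b\leqslant_Bb'$ and $b\neq b'$.
By (K1), $[b,b']$ contains a third point $m$.
Let $Y$ be the pushout of two copies of $B$ along $m$, a Hausdorff stream over $B$ by the folding map.
Let $b_1$ be $b$ in the first copy and $b_2'$ be $b'$ in the second.
By Lemma \ref{lem:skip}, $X=Y^{(m)}$ is an object of $\INT_\A/B$ with $b_1\leqslant_Xb_2'$.
The identity function $X\to Y$ is a stream map, so $(b_1,b_1)\leqslant(b'_2,b'_2)$ in the product $X\times_BY$.

If $\INT_\A/B$ were Cartesian closed, then $X\times_B-$ would preserve the pushout.
So $X\times_BY$ would have the final circulation for the two maps from $X\times_BB$.
A sequence of generating steps from $(b_1,b_1)$ to $(b_2',b_2')$ must change copies, and hence must pass through a point $(x,m)$.
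Here $x$ lies over $m$, so $x=m$.
Projecting gives $b_1\leqslant_Xm$, contrary to the definition of $X$.
\end{proof}

\section{A stream which does not interleave}\label{sec:failure}

We return to a general $\A$.
We construct a space containing a metric graph, with two competing features.
Entire subgraphs fit inside arbitrary neighborhoods of certain points, and yet the pairs at distance $1/2$ form a closed subset of the $\A$-product.
As in Mr\'owka's spaces \cite{M}, an almost disjoint family prescribes the convergent sequences.

Let $r,s,t$ range over the finite sequences of natural numbers, and write $sj$ for $s$ followed by $j$.
Two sequences are \textit{comparable} if one extends the other; each sequence extends itself.
Let $G$ be the graph with vertices $a_s,b_s$ and directed edges
$$a_s\to a_{sj},\qquad b_{sj}\to b_s,\qquad a_s\to b_s.$$
Each edge is a copy of $\I$, and $d$ is the undirected path metric on $G$.
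Let $T^-$ and $T^+$ be the unions of the edges of the first and second kinds, so that $d(T^-,T^+)=1$.
Adjoin a new point $z_s$ for each $s$.
Let $S_s$ consist of the points $z_t$ with $t$ extending $s$, and of the edges both of whose ends have indices extending $s$.
Distances to $S_s$ mean distances to $S_s\cap G$.
We often use the following fact.
\begin{enumerate}
\item[$(*)$] If an edge is within distance $1/2$ of both $S_s$ and $S_t$, then $s,t$ are comparable.
\end{enumerate}
Indeed, such an edge has an end in each set, and the longer of its two indices extends both $s$ and $t$.

For each $s$, the set $\prod_jS_{sj}$ has the cardinality of the continuum.
We can therefore assign to each $u=(u_j)_j$ in it an infinite set $M_{s,u}\subset\mathbb N$, so that $M_{s,u}\cap M_{s,u'}$ is finite for $u\neq u'$.
For each pair $(s,u)$, list $M_{s,u}$ as $j_1<j_2<\cdots$.
Attach a new copy of $\I$, the \textit{thread} $(s,u)$, by gluing $0$ to $z_s$ and $1/n$ to $u_{j_n}$ for all $n\geq1$.
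Let $N$ be the resulting set, with the quotient topology from the disjoint union of all edges and threads.
Each edge and each thread maps injectively to $N$.

\begin{lem}\label{lem:space}
The space $N$ is Hausdorff and hence lies in $\A$.
Each neighborhood of $z_s$ contains $S_{sj}$ for some $j$.
\end{lem}
\begin{proof}
Call a real function $\phi$ on $G\cup\{z_s\}_s$ \textit{tame} if it is continuous on each edge and, for each $r$, has the constant value $\phi(z_r)$ on $S_{rj}$ for all but finitely many $j$.
A tame function extends continuously to $N$, by linear interpolation along threads.

For $p\in G$, the function equal to $\max(0,1-2d(p,-))$ on $G$ and to $0$ at each $z_r$ is tame by $(*)$.
It separates $p$ from the other points of its domain.
For each $s$, consider the function equal to $\max(0,1-2d(S_s,-))$ on $G$, to $1$ at $z_r$ when $r$ extends $s$, and to $0$ at the other $z_r$.
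If $r$ extends $s$, it is constant on $S_r$.
Otherwise $rj$ is comparable with $s$ for at most one $j$, and the function vanishes on all other $S_{rj}$ by $(*)$.
So these functions are tame, and they separate the points $z_s$ from one another.
Each remaining point lies in a gap $(\frac1{n+1},\frac1n)$ of a thread, and a bump function separates it from all other points.
Thus $N$ is Hausdorff.

If a neighborhood $V$ of $z_s$ contained no $S_{sj}$, we could choose $u_j\in S_{sj}\setminus V$ for all $j$.
But the thread $(s,u)$ makes a subsequence of $(u_j)_j$ converge to $z_s$.
\end{proof}

\begin{lem}\label{lem:closed}
The set $F=\{(p,q)\in G\times G\mid d(p,q)=1/2\}$ is closed in $N\times_\A N$.
\end{lem}
\begin{proof}
Let $N\boxtimes N$ be the set $N\times N$ with the quotient topology from the squares $J\times J'$, where $J,J'$ range over edges and threads.
It is Hausdorff, and $\I^2$ is a quotient of $\I$, so $N\boxtimes N$ and $\I^2$ lie in $\A$ by (A3).
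For $\A$-spaces $M$ and $Q$, a function $M\times_\A N\to Q$ is continuous if it is continuous on each $M\times_\A J$, because its transpose $N\to Q^M$ is then defined and continuous on each $J$.
Applying this once in each variable, the identity $N\times_\A N\to N\boxtimes N$ is continuous.
So it suffices to show that $F$ meets each $J\times J'$ in a closed set.

If $J,J'$ are edges, then $d$ is continuous on $J\times J'$.
A thread $(s,u)$ meets $G$ only in points $u_j$ with $j\in M_{s,u}$.
By $(*)$, an edge is within $1/2$ of at most one of these points, which settles the case of an edge and a thread.

For threads $(s,u)$ and $(t,v)$, we show that the intersection is finite.
If $d(u_j,v_k)=1/2$, then $sj$ and $tk$ are comparable by $(*)$.
If $s=t$, then $j=k$, hence $u\neq v$, and $j$ lies in the finite set $M_{s,u}\cap M_{s,v}$.
If $s\neq t$, we can assume that $s$ is no longer than $t$, and then $t$ extends $sj$.
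This determines $j$, and $u_j$ determines $k$ by $(*)$.
\end{proof}

Regard each edge as a copy of $\vec\I$ and each thread as a trivial stream, and let $Y$ be $N$ with the final circulation.
For distinct points, $p\leqslant_Vq$ in $Y$ means that finitely many forward segments of edges lead from $p$ to $q$ inside $V$.
The set $N'=T^-\cup T^+\cup\{z_s\}_s$ is closed in $N$, since it meets each edge and thread in a closed set.
Let $Z'$ be the substream of $Y$ on $N'$, and let $Z$ be $N$ with the final circulation for the inclusion of $Z'$.
The identity function $Z\to Y$ is a stream map, and distinct points related in $Z$ lie in $N'$.

\begin{lem}\label{lem:jump}
In $Z$, we have $a_\varnothing\leqslant_Nb_\varnothing$.
\end{lem}
\begin{proof}
For $V$ open in $N'$, let $\sqsubseteq_V$ be generated by the ends of forward segments of edges inside $V$, together with the pairs $(a_s,b_s)$ for which $S_s\cap N'\subset V$.
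Consider an open cover of $V$.
A segment refines to a chain by compactness.
For a generating pair $(a_s,b_s)$, a member $V_0$ of the cover contains $z_s$, and hence contains some $S_{sj}\cap N'$ by Lemma \ref{lem:space}.
Then $a_{sj}\sqsubseteq_{V_0}b_{sj}$, and the edges $a_s\to a_{sj}$ and $b_{sj}\to b_s$ lie in $V$.
So this pair also refines to a chain, and $\sqsubseteq$ is a circulation.

If $U$ is open in $N$ and contains $S_s\cap N'$, then it contains some $S_{sj}$, and hence the path $a_s\to a_{sj}\to b_{sj}\to b_s$.
So inclusion is a stream map $(N',\sqsubseteq)\to Y$.
The circulation of $Z'$ therefore contains $\sqsubseteq$, and $a_\varnothing\sqsubseteq_{N'}b_\varnothing$.
\end{proof}

\begin{lem}\label{lem:stuck}
The diagonal $Z\to Z\otimes Y$ is not a stream map.
In particular, $Z$ is not interleaving.
\end{lem}
\begin{proof}
The complement $W$ of $F$ is open by Lemma \ref{lem:closed}, and it contains the diagonal.
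The set
$$H=\{(p,q)\in T^-\times G\mid d(p,q)<1/2\}$$
contains $(a_\varnothing,a_\varnothing)$ but not $(b_\varnothing,b_\varnothing)$.
By Lemma \ref{lem:jump}, it suffices to show that no move in $W$ leaves $H$.

In a non-trivial move from $(p,q)\in H$, one coordinate is fixed, and the other follows a path in $G$ which is never at distance $1/2$ from the fixed one.
So the distance remains less than $1/2$.
If the first coordinate moves to $p'$, then $p'\in N'\cap G=T^-\cup T^+$ and $d(p,p')<1$.
Hence $p'\in T^-$.
\end{proof}

The following theorem makes no assumption about how exponentials are ordered.

\begin{thm}\label{thm:failure}
No Cartesian closed, finally closed $\C\subset\STR_\A$ contains both $\vec\I$ and $Z$.
\end{thm}
\begin{proof}
Suppose $\C$ does.
Then it contains all edges and threads, and so contains $Y$ and $Q=Z\otimes Y$.
Let $h:|Y|\to Q^Z$ send $y$ to the stream map $z\mapsto(z,y)$.

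Consider an edge or thread $J$.
Ordinary products with $\I$ preserve quotient maps, so $N\times\I$ lies in $\A$ by (A3).
By Lemmas \ref{lem:pairing}(b) and \ref{lem:separate}, the evident functions
$$Z\times_\C J\to Z\otimes J\to Z\otimes Y$$
are stream maps.
The transpose of their composite is the restriction of $h$ to $J$.
Both the topology and the circulation of $Y$ are final for the maps $J\to Y$, so $h$ is a stream map.
Transposing back, the identity function $Z\times_\C Y\to Z\otimes Y$ is a stream map.
Its composite with the diagonal $Z\to Z\times_\C Y$ contradicts Lemma \ref{lem:stuck}.
\end{proof}

\begin{cor}\label{cor:failure}
The category $\STR_\A$ is not Cartesian closed.
Over compactly generated spaces, no Cartesian closed, finally closed category containing the directed interval is closed under closed substreams.
\end{cor}
\begin{proof}
The first claim is the case $\C=\STR_\A$ of Theorem \ref{thm:failure}.
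A finally closed category containing $\vec\I$ and closed under closed substreams contains $Y$, then $Z'$, and then $Z$.
\end{proof}

\section{A remaining question}\label{sec:future}

Over compactly generated spaces we now have strict inclusions
$$\STR'\subsetneq\INT_{\CG}\subsetneq\STR_{\CG},$$
in which the first two categories are Cartesian closed and the third is not.
The maximality in Theorem \ref{thm:main} is among categories with pointwise exponentials.
We do not know whether every Cartesian closed, finally closed category containing $\vec\I$ has pointwise exponentials.
Theorem \ref{thm:failure} excludes one non-interleaving stream from all such categories, and a positive answer would exclude them all.

\end{document}
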